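\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vq}{\mathbf q}
\newcommand{\vF}{\mathbf F}
\newcommand{\vf}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
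\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Stationary solutions via random kicks]{Stationary solutions of the stochastic Navier--Stokes--Fourier system via random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Breit, Feireisl and Hofmanov\'a that the stochastically forced Navier--Stokes--Fourier system has a stationary martingale solution when heat can pass through the boundary. Weak solutions of the deterministic insulated problem are kicked at Poisson times. One Lyapunov function and one limit passage then give the result. The boundary temperature is taken in $L^{6/5}$. The original argument uses $L^2$, and an example shows that $L^1$, which appears in the original statement, is not enough.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q35}
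\keywords{Compressible fluids, Navier--Stokes--Fourier system, stationary solution, random kicks}
\maketitle

\section{Introduction}

A randomly stirred fluid is expected to settle into a statistical equilibrium. When uniqueness is unknown, such an equilibrium is described by a \emph{stationary solution}, that is, a solution whose law is invariant under time shifts. Stationary solutions were constructed in \cite{FG} for incompressible fluids and in \cite{BFHM} for isentropic compressible fluids. A heat-conducting fluid in an insulated container has none, apart from trivial cases, because it keeps all the energy supplied by the noise \cite{BF}. Breit, Feireisl and Hofmanov\'a \cite{BFH} showed that this obstruction disappears when the wall conducts heat. Our aim is a simpler proof of their theorem.

The density $\vr$, temperature $\vt$ and velocity $\vu$ of the fluid in a bounded domain $Q\subset\R^3$ satisfy
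\begin{subequations}\label{eq:nsf}
\begin{align}
\dd\vr+\Div(\vr\vu)\dt&=0,\\
\dd(\vr\vu)+\Div(\vr\vu\otimes\vu+p\,\mathbb I-\bS)\dt&=\textstyle\sum_{k\ge1}\vr\vF_k(x,\vr,\vt,\vu)\,\dd\beta_k,\\
\dd(\vr e)+\Div(\vr e\vu+\vq)\dt&=(\bS:\nabla\vu-p\Div\vu)\dt,
\end{align}
\end{subequations}
where
\[
\bS=\mu(\vt)\big(\nabla\vu+\nabla\vu^T-\tfrac23\Div\vu\,\mathbb I\big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\nabla\vt .
\]
The boundary conditions and the total mass are
\begin{equation}\label{eq:bc}
\vu|_{\partial Q}=0,\qquad \vq\cdot\mathbf n|_{\partial Q}=d(x,\vt)(\vt-\Theta_0),\qquad \int_Q\vr=M_0 .
\end{equation}

The proof in \cite{BFH} starts from a stochastic system with artificial viscosity and artificial pressure, which is solved by adapting the multi-layer scheme of \cite{BF}. Three further limits follow: one in the time averages and one in each artificial parameter. The last two need separate pressure estimates and compactness arguments.

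We do not regularise the equations. We let the fluid follow a weak solution of the \emph{deterministic, unforced, insulated} problem, provided by Feireisl and Novotn\'y \cite{FN}, and interrupt it at the rings of a fast Poisson clock. At each ring the velocity receives a small random kick, and a little entropy is added or removed near the wall. Poisson times almost surely avoid the exceptional times of a weak solution, and sums over them equal time integrals up to martingales. Hence the scheme needs no time regularity. A single Lyapunov function bounds it uniformly in time (Section~\ref{sec:kick}). The rate of the clock and the length of the averaging interval then tend to infinity together (Section~\ref{sec:lim}). The noise costs less than one space-time derivative, so the effective viscous flux can be treated path by path. The deterministic theorem is the only existence result we use, and the limit passage is carried out in full.

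Several ingredients are borrowed. Combining the square of the ballistic energy with a pressure estimate is the idea of \cite{BFH}; related estimates appear in \cite{BFH2,BFHM,FS}. Time averaging on the space of trajectories goes back to \cite{IN} and is used in \cite{BFH2,BFH}. Kick forces are classical for incompressible flows \cite{KS}, and splitting schemes for regularised compressible systems occur in \cite{BV,Sm}. The compactness of the density rests on the effective viscous flux of Lions \cite{Li} and the oscillation bound of Feireisl \cite{Fe}, see also \cite{FN}, with stationarity replacing the initial data as in \cite{BFHM}. The flux was treated pathwise in \cite{FMN} for a force independent of the solution, and compactness of noise terms in $W^{-1,2}$ is familiar from stochastic conservation laws \cite{FeNu}.

\section{Mathematical framework and the main result}

Throughout, $Q$ is a bounded domain of class $C^{2+\nu}$, $\nu>0$. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$, $(v)_Q$ for the mean value, and $T_k(z)=\min\{z,k\}$. Lebesgue and surface measures are mostly omitted from integrals.

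\subsection{Stochastic forcing}
Let $W=\sum_k\beta_ke_k$ be a cylindrical Wiener process on $\ell^2$. Its paths are continuous in the space $\mathfrak U_0$ of sequences with $\sum_k\alpha_k^2/k^2<\infty$. We assume that $\vF_k\in C^1(\overline Q\times[0,\infty)^2\times\R^3;\R^3)$ and
\begin{equation}\label{eq:F}
\|\vF_k\|_{L^\infty}+\|\nabla_{x,\vr,\vt,\vu}\vF_k\|_{L^\infty}\le f_k,\qquad \sum_kf_k^2<\infty .
\end{equation}

\subsection{Structural and constitutive assumptions}
With $Z=\vr\vt^{-3/2}$ and $a>0$, the pressure, internal energy and entropy are given by
\begin{equation}\label{eq:pes}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr S(Z)+\frac{4a}3\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{eq:P}
0<-ZS'(Z)=\frac32\,\frac{\frac53P(Z)-ZP'(Z)}Z<c,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\qquad\lim_{Z\to\infty}S(Z)=0 .
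\end{equation}
The coefficients $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{eq:tr}
1+\vt\lesssim\mu\lesssim1+\vt,\quad 0\le\eta\lesssim1+\vt,\quad|\mu'|+|\eta'|\lesssim1,\quad 1+\vt^3\lesssim\kappa\lesssim1+\vt^3 .
\end{equation}
The function $d$ is measurable in $x$ and continuous in $\vt$. For some $\underline d,\overline d>0$,
\begin{equation}\label{eq:d}
\underline d\,\vt\le d(x,\vt)\le\overline d\,\vt,\qquad 0<\Theta_0\in L^{6/5}(\partial Q).
\end{equation}

These assumptions give $Z^{5/3}\lesssim P\lesssim Z+Z^{5/3}$, $P'\gtrsim Z^{2/3}$ and $0\le S\lesssim1+\log^+(1/Z)$. Hence $p$, $\vr e$, $\vr s$ extend continuously to $[0,\infty)^2$, and
\begin{gather}
\vr^{5/3}+\vt^4\lesssim p,\ \vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad 0\le\vr s\lesssim1+\vr+\vt^3,\qquad \vr s|_{\vt=0}=0,\label{eq:growth}\\
\partial_\vr p\gtrsim\vr^{2/3},\qquad\partial_\vt(\vr s)\ge4a\vt^2,\qquad\partial_\vt(\vr e)=\vt\,\partial_\vt(\vr s).\label{eq:mono}
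\end{gather}

\subsection{Martingale \& stationary solutions}
For a state $X=(\vr,\vt,\vu)$ we set
\begin{gather*}
E=\int_Q\Big(\frac12\vr|\vu|^2+\vr e\Big),\qquad \cS=\int_Q\vr s,\qquad G_k=\int_Q\vr\vu\cdot\vF_k,\\
\sigma=\frac{\bS:\nabla\vu}\vt+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt^2},\qquad h(x,\vt)=\frac{d(x,\vt)}\vt(\Theta_0-\vt).
\end{gather*}
The following notions are those of \cite{BFH}.

\begin{Definition}\label{def:sol}
A \emph{martingale solution} of \eqref{eq:nsf}--\eqref{eq:bc} consists of a probability space with a complete right-continuous filtration $(\mathfrak F_t)$, a cylindrical $(\mathfrak F_t)$-Wiener process $W$, and random fields
\[
\vr,\vt\in L^1_{\rm loc}([0,\infty);L^1(Q)),\qquad\vu\in L^2_{\rm loc}([0,\infty);W^{1,2}_0(Q)),
\]
whose restrictions to $(0,t)\times Q$ are $\mathfrak F_t$-measurable. Almost surely, $\vr\ge0$, $\vt>0$, $\int_Q\vr=M_0$, and
\begin{align}
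\int_0^\infty\!\!\int_Q\big(\vr\,\partial_t\varphi+\vr\vu\cdot\nabla\varphi\big)&=0,\label{eq:w1}\\
-\int_0^\infty\!\!\int_Q\Big(\vr s\,\partial_t\varphi+\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\nabla\varphi\Big)&\ge\int_0^\infty\!\!\int_Q\sigma\varphi+\int_0^\infty\!\!\int_{\partial Q}h\varphi\label{eq:w2}
\end{align}
for all $0\le\varphi\in C_c^\infty((0,\infty)\times\R^3)$. Moreover, for all $\bphi\in C_c^\infty(Q;\R^3)$,
\begin{align}
\dd\int_Q\vr\vu\cdot\bphi&=\int_Q(\vr\vu\otimes\vu+p\,\mathbb I-\bS):\nabla\bphi\dt+\sum_k\Big(\int_Q\vr\vF_k\cdot\bphi\Big)\dd\beta_k,\label{eq:w3}\\
\dd E&=\Big(\frac12\sum_k\int_Q\vr|\vF_k|^2+\int_{\partial Q}\vt h\Big)\dt+\sum_kG_k\,\dd\beta_k\label{eq:w4}
\end{align}
in the sense of distributions on $(0,\infty)$. The solution is \emph{stationary} if the law of the shift $(X(\ell+\cdot),W(\ell+\cdot)-W(\ell))$ on
\[
L^1_{\rm loc}\big([0,\infty);L^{5/3}(Q)\times W^{1,2}(Q)\times W^{1,2}(Q;\R^3)\big)\times C([0,\infty);\mathfrak U_0)
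\]
does not depend on $\ell\ge0$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:F}--\eqref{eq:d}. For every $M_0>0$, problem \eqref{eq:nsf}--\eqref{eq:bc} has a stationary martingale solution.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 2.1]{BFH} with one correction. There $\Theta_0$ is only said to lie in $L^1(\partial Q)$, but the lower bound for the boundary term in the proof of \cite[Proposition 3.2]{BFH} requires $\Theta_0\in L^2(\partial Q)$. Theorem~\ref{thm:main} includes that case. For general $\Theta_0\in L^1(\partial Q)$ the statement is false, as we show in the appendix. The appendix plays no role in the proof of Theorem~\ref{thm:main}.
\end{Remark}

\subsection{Deterministic tools}
Let $\cX$ be the set of $X\in L^1(Q;\R^5)$ with $\vr\ge0$, $\vt>0$, $\int_Q\vr=M_0$ and $E<\infty$. By \eqref{eq:growth} and Jensen's inequality, $E\gtrsim1$ on $\cX$.

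\begin{Theorem}[{\cite[Theorems 3.1 and 3.2]{FN}}]\label{thm:FN}
For $X_0\in\cX$ and $T>0$ there is a measurable $X:(0,T)\to\cX$ with $\vr\in C([0,T];L^1(Q))$, $\vt\in L^2(0,T;W^{1,2}(Q))$, $\vu\in L^2(0,T;W_0^{1,2}(Q))$, $\sigma\in L^1((0,T)\times Q)$ and $p\in L^q((0,T)\times Q)$ for some $q>1$, such that $E(t)=E(X_0)$ for a.a. $t$ and
\begin{align}
\partial_tb(\vr)+\Div(b(\vr)\vu)&=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu,\label{eq:d1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu+p\,\mathbb I-\bS)&=0,\label{eq:d2}\\
\partial_t(\vr s)+\Div(\vr s\vu+\vq/\vt)&\ge\sigma\label{eq:d3}
\end{align}
hold weakly, with the initial values determined by $X_0$. Here $b(z)=z$, or $b\in C^1[0,\infty)$ is constant for large $z$. The test functions in \eqref{eq:d1} and \eqref{eq:d3} need not vanish on $\partial Q$.
\end{Theorem}

By approximation, \eqref{eq:d1} also holds for $b=T_k^\alpha$, $0<\alpha\le1$, with $zb'(z)=\alpha z^\alpha1_{z<k}$. Almost every $t$ is \emph{regular}, meaning that $E(t)=E(X_0)$ and that the weak formulations hold on $(0,t)$ with final values determined by $X(t)$. Restarting at regular times gives solutions on $(0,\infty)$, which we call \emph{free solutions}.

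We also use the Bogovskii operator $\mathcal B$, see \cite{GHH}. It is linear, and for $f$ of zero mean and $1<q<\infty$ it satisfies
\begin{equation}\label{eq:bog}
\Div\mathcal B[f]=f,\qquad\|\mathcal B[f]\|_{W_0^{1,q}}\lesssim\|f\|_q,\qquad\|\mathcal B[f]\|_q\lesssim\|f\|_{(W^{1,q'}(Q))^*}.
\end{equation}
Finally, we recall the lemma of DiPerna and Lions \cite{DL}. Let $\partial_tr+\Div(r\vu)=g$ on $(0,T)\times\R^3$ with $r\in L^\infty$, $\vu\in L^2_tW^{1,2}_x$ and $g\in L^1$. Then for $b\in C^1$
\begin{equation}\label{eq:DL}
\partial_tb(r)+\Div(b(r)\vu)+\big(rb'(r)-b(r)\big)\Div\vu=b'(r)g .
\end{equation}

\section{The kicked approximation}\label{sec:kick}

In this section $n$ is a large integer and $\lambda=n^{12}$. No constant depends on $n$.

\subsection{Construction}
Let $\Sigma=\partial Q\times(0,1)$. The map $(y,z)\mapsto y-\frac zn\mathbf n(y)$ is a diffeomorphism of $\Sigma$ onto the boundary layer of width $1/n$, with Jacobian comparable to $1/n$. We write $\hat v$ for the pull-back of $v$ to $\Sigma$. Integration along the normals and Sobolev's inequality give
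\begin{equation}\label{eq:trace}
\|\hat v\|_{L^4(\Sigma)}\lesssim\|v\|_{W^{1,2}},\qquad\big\|\hat v-v|_{\partial Q}\big\|_{L^2(\Sigma)}\lesssim n^{-1/2}\|\nabla v\|_2 .
\end{equation}
We measure dissipation by
\[
D=1+\int_Q\sigma+\int_\Sigma\hat\vt^2 .
\]
Korn's inequality gives $\|\vu\|_{W^{1,2}}^2\lesssim D$. Since $\sigma\gtrsim|\nabla\vt|^2+|\nabla\vt^{3/2}|^2$, we may apply the first bound in \eqref{eq:trace} to $\vt-(\vt)_Q$, which controls $(\vt)_Q$, and then to $\vt^{3/2}$. Thus
\begin{equation}\label{eq:D}
\|\vu\|^2_{W^{1,2}}+\|\vt\|^2_{W^{1,2}}+\|\hat\vt\|^2_{L^6(\Sigma)}\lesssim D .
\end{equation}
As $\|\vr\|_{5/3}+\|\vt\|_4^2\lesssim E^{3/5}$, we obtain for every $\ep>0$
\begin{equation}\label{eq:ED}
\int_Q\big(\vr|\vu|^2+\vt^4\big)\lesssim E^{3/5}D,\qquad E\le\ep\int_Q\vr^{26/15}+C_\ep E^{3/5}D .
\end{equation}

Let $h_n$ be the function $h$ with $\Theta_0$ replaced by $\Theta_n=\min\{n,\max\{\Theta_0,1/n\}\}$. For $X\in\cX$ define an entropy source $\varsigma$, supported in the boundary layer, by
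\[
\int_Q\varsigma\,v=\int_\Sigma h_n(y,\hat\vt)\,\hat v\qquad\text{for all bounded }v .
\]
Then $|\varsigma|\lesssim n^2(1+\vt)$. Given signs $\xi\in\{-1,1\}^\N$, the \emph{kicked state} $X^+=(\vr,\vt^+,\vu^+)$ is defined by
\begin{equation}\label{eq:kick}
\vu^+=\vu+\lambda^{-1/2}\sum_{k\le n}\xi_k\vF_k(x,X),\qquad(\vr s)(\vr,\vt^+)=(\vr s)(\vr,\vt)+\lambda^{-1}\varsigma .
\end{equation}
We denote by $\langle\cdot\rangle$ the average over independent fair signs $\xi_k$.

\begin{Lemma}\label{lem:kick}
The state $X^+\in\cX$ is well defined, and
\[
E^+-E=\lambda^{-1/2}\sum_{k\le n}\xi_kG_k+\lambda^{-1}Y,
\]
where $|G_k|\lesssim f_kE^{1/2}$, $|Y|+\|\varsigma\|_2\lesssim n^2E^{1/2}$, and
\[
|\langle Y\rangle-B|\lesssim\frac Dn,\qquad B:=\frac12\sum_{k\le n}\int_Q\vr|\vF_k|^2+\int_Q\vt\varsigma .
\]
\end{Lemma}

\begin{proof}
The map $\vt\mapsto\vr s$ is an increasing bijection of $(0,\infty)$. Where $\varsigma<0$ we have $\vt>1/n$, so $|\varsigma|\lesssim n\vt\lesssim n^3\vr s$. Hence \eqref{eq:kick} determines $\vt^+>0$. By \eqref{eq:mono},
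\[
|\vt^+-\vt|^3\le|(\vt^+)^3-\vt^3|\lesssim|\varsigma|/\lambda,
\]
and $\vr e$ changes by $\theta\varsigma/\lambda$ with $\theta$ between $\vt$ and $\vt^+$. Therefore
\[
Y=\frac12\int_Q\vr\Big|\sum_{k\le n}\xi_k\vF_k\Big|^2+\int_Q\theta\varsigma,\qquad|(\theta-\vt)\varsigma|\lesssim\lambda^{-1/3}|\varsigma|^{4/3}\lesssim\frac{1+\vt^2}n .
\]
The bounds follow from \eqref{eq:F}, $\int_Q\vr=M_0$ and $\int_Q(1+\vt^2)\lesssim\min\{E^{1/2},D\}$.
\end{proof}

The pairs consisting of an initial state and a corresponding free solution form a Borel subset of $\cX\times L^1_{\rm loc}([0,\infty);L^1(Q))$. Indeed, they are described by the regularity conditions and countably many integral relations. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, a Borel subset of a product of standard Borel spaces has a universally measurable section over its projection. So we can fix a universally measurable choice of a free solution for each initial state. We evaluate it at time $t$ as a left Lebesgue limit, using a fixed default state if this limit does not exist in $\cX$.

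Let $0<t_1<t_2<\dots$ be a Poisson process of rate $\lambda$, and let $\xi^1,\xi^2,\dots$ be independent sequences of fair signs. The \emph{kicked process} $X(t)$ starts from $(M_0/|Q|,1,0)$ and follows the chosen free solution up to and including time $t_1$. On $(t_j,t_{j+1}]$ it follows the free solution issuing from $X(t_j)^+$, formed with the signs $\xi^j$. The waiting time $t_{j+1}-t_j$ has a density and is independent of this solution. Hence it is almost surely one of its regular times.

The process $X$ is predictable for the completed filtration of $(t_j,\xi^j)_j$. We use the compensation formula: if $\Psi(t,\xi)$ is predictable and square integrable, with values in a Hilbert space, then
\begin{equation}\label{eq:comp}
M(t)=\sum_{t_j\le t}\Psi(t_j,\xi^j)-\lambda\int_0^t\langle\Psi\rangle\quad\text{is a martingale},\qquad\E\|M(t)\|^2=\lambda\,\E\int_0^t\langle\|\Psi\|^2\rangle .
\end{equation}
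Since $E^+\lesssim E$ and $E$ is constant between kicks, the energy has finite moments of all orders on bounded time intervals. This provides the integrability needed below.

\subsection{Uniform-in-time estimates}
For a large constant $K$ consider the Lyapunov function
\[
V=H^2-J,\qquad H=E-\cS+K,\qquad J=\int_Q\vr\vu\cdot\mathcal B\big[\vr^{1/15}-(\vr^{1/15})_Q\big].
\]

\begin{Proposition}\label{prop:lyap}
The kicked process satisfies, for all $T>0$,
\[
\E\int_0^T\Big(ED+\int_Q\vr^{26/15}\Big)\dt\lesssim1+T .
\]
\end{Proposition}

\begin{proof}
We have $0\le\cS\lesssim E^{3/4}$ and $|J|\lesssim E^{1/2}$. So for large $K$ we have $\frac12(E+K)\le H\le E+K$ and $V\ge0$. The constants $c,C>0$ below do not depend on $K$.

\emph{Between kicks.} Along a free solution $E$ is constant, so \eqref{eq:d3} gives, for a.a. $t$,
\begin{equation}\label{eq:H2}
[H^2]_0^t\le-2\int_0^tH\int_Q\sigma .
\end{equation}
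Let $b=T_k(\vr)^{1/15}$ and $\bphi=\mathcal B[b-(b)_Q]$. By \eqref{eq:d1} and \eqref{eq:bog}, $\bphi\in C_tW_0^{1,q}$ for all $q<\infty$ and $\partial_t\bphi\in L^2_tL^6_x$. Since $\vr\vu\in L^\infty_tL_x^{5/4}$, mollification in time shows that $\bphi$ is admissible in \eqref{eq:d2}. Moreover $\|b\|_{15}\le M_0^{1/15}$, so uniformly in $k$
\[
\|\bphi\|_{W^{1,15}}\lesssim1,\qquad\|\partial_t\bphi\|_{30/7}\lesssim\|b\vu\|_{30/7}+\|b\Div\vu\|_{30/17}\lesssim D^{1/2}.
\]
As $\frac35+\frac16+\frac7{30}=\frac35+\frac26+\frac1{15}=1$, H\"older's inequality and \eqref{eq:D} yield
\[
\int_Q\Big(|\vr\vu\cdot\partial_t\bphi|+\big(\vr|\vu|^2+|\bS|\big)|\nabla\bphi|\Big)\lesssim E^{3/5}D .
\]
Also $\int_Qp\Div\bphi\ge c\int_Q\vr^{5/3}b-CE$. Letting $k\to\infty$ we get
\begin{equation}\label{eq:J}
[J]_0^t\ge\int_0^t\Big(c\int_Q\vr^{26/15}-CE-CE^{3/5}D\Big).
\end{equation}

\emph{At kicks.} A kick leaves $\vr$ unchanged and $J$ is linear in $\vu$, so $\langle J^+-J\rangle=0$. By Lemma~\ref{lem:kick}, $\lambda\langle(H^+-H)^2\rangle\lesssim E$. Furthermore, $(\theta-1)h_n(y,\theta)\le\overline d\,\theta(2+\Theta_0)-\underline d\,\theta^2$ for all $\theta>0$. Using \eqref{eq:D} and $\Theta_0\in L^{6/5}$ we find
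\[
\lambda\langle H^+-H\rangle\le C+\frac{CD}n+\int_Q(\vt-1)\varsigma\le CD^{1/2}+\frac{CD}n-\underline d\int_\Sigma\hat\vt^2 .
\]
For large $n$ the right-hand side is at most $\int_Q\sigma+C-cD$. Hence
\begin{equation}\label{eq:Vjump}
\lambda\langle V^+-V\rangle-2H\int_Q\sigma\le C(E+K)-c(E+K)D .
\end{equation}

\emph{Conclusion.} We sum \eqref{eq:H2} and \eqref{eq:J} over the intervals between kicks and add the jumps of $V$. By \eqref{eq:comp} and \eqref{eq:Vjump} there is a centred martingale $M$ such that, for a.a. $T$,
\[
0\le V(T)\le V(0)+M(T)+\int_0^T\Big(CK+CE+CE^{3/5}D-c(E+K)D-c\int_Q\vr^{26/15}\Big)\dt .
\]
We estimate $CE$ by \eqref{eq:ED} with small $\ep$. We then fix $K$ so large that the resulting multiple of $E^{3/5}$ is at most $\frac c2(E+K)$. Taking expectations finishes the proof.
\end{proof}

\subsection{Stationary limit}\label{sec:stat}
Let $\tau$ be uniformly distributed on $(0,n)$ and independent of the kicked process; we include it in the initial $\sigma$-field. Put
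\[
X_n(t)=X(\tau+t),\qquad\beta_{n,k}(t)=\lambda^{-1/2}\sum_{\tau<t_j\le\tau+t}\xi_k^j .
\]
The symbols $E_n,D_n,p_n,\dots$ denote quantities evaluated at $X_n$. From now on $I=(0,L)$ with $L\in\N$ arbitrary, and constants may depend on $L$.

Summing over the intervals between kicks, we see that $X_n$ satisfies \eqref{eq:d1} and
\begin{align}
\partial_t(\vr_n\vu_n)+\Div(\vr_n\vu_n\otimes\vu_n+p_n\mathbb I-\bS_n)&=\vf_n:=\sum_{k\le n}\vr_n\vF_k(x,X_n)\,\partial_t\beta_{n,k},\label{eq:a1}\\
\partial_t(\vr_ns_n-R_n)+\Div(\vr_ns_n\vu_n+\vq_n/\vt_n)&\ge\sigma_n+\varsigma_n,\label{eq:a2}\\
\dd(E_n-N_n)&=B_n\dt+\sum_{k\le n}G_k(X_n)\,\dd\beta_{n,k},\label{eq:a3}
\end{align}
where, with sums over $\tau<t_j\le\tau+t$,
\[
R_n(t)=\frac1\lambda\sum\varsigma(X(t_j))-\int_0^t\varsigma_n,\qquad N_n(t)=\frac1\lambda\sum Y(X(t_j),\xi^j)-\int_0^tB_n .
\]
Let $\|\cdot\|_*$ be the norm dual to that of $W^{9/10,2}(\R^4)$ on $C_c^\infty(I\times Q)$, and set
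\[
\Lambda_{n,L}=\esssup_IE_n+\int_I\Big(E_nD_n+\int_Q\vr_n^{26/15}\Big)+\|\vf_n\|_*+n\|R_n\|_{L^2(I\times Q)} .
\]

\begin{Lemma}\label{lem:bounds}
We have $\E\Lambda_{n,L}\lesssim1$ and $\E\sup_I|N_n|\lesssim1/n$.
\end{Lemma}

\begin{proof}
For a process $v\ge0$ independent of $\tau$ we have $\E\int_Iv(\tau+t)\dt\le\frac Ln\E\int_0^{n+L}v$. So Proposition~\ref{prop:lyap} bounds the second term of $\Lambda_{n,L}$. The bounds on $R_n$ and $N_n$ follow from \eqref{eq:comp}, Lemma~\ref{lem:kick} and Doob's inequality. Since $|B_n|\lesssim D_n$, the same tools applied to \eqref{eq:a3} bound the mean oscillation of $E_n$ on $I$, and hence $\E\esssup_IE_n$.

The trace on a hyperplane maps $W^{9/10,2}(\R^4)$ into $W^{2/5,2}(\R^3)\subset L^{30/11}(\R^3)$. By duality, $\|\delta_t\otimes v\|_{W^{-9/10,2}(\R^4)}\lesssim\|v\|_{30/19}$. Now $\vf_n$ is a sum of centred terms of this form. By \eqref{eq:comp} and interpolation between $L^1$ and $L^{26/15}$,
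\[
\E\|\vf_n\|_*^2\lesssim\E\int_I\|\vr_n\|_{30/19}^2\lesssim\E\int_I\int_Q\vr_n^{26/15}\lesssim1 .\qedhere
\]
\end{proof}

Consider the random variables
\[
\big(X_n,\ (T_k(\vr_n))_{k\in\N},\ R_n,\ (\beta_{n,k})_{k\in\N},\ (\Lambda_{n,L})_{L\in\N}\big).
\]
We regard each field as an element of $\prod_LW^{-3,2}((0,L)\times Q)$ and each $\beta_{n,k}$ as an element of the Skorokhod space. By Lemma~\ref{lem:bounds} and Donsker's theorem, their laws are tight on a Polish space. By Skorokhod's theorem we may assume, along a subsequence and on a new probability space $\Omega$, that they converge almost surely. We denote the limits of $X_n$, $T_k(\vr_n)$, $\beta_{n,k}$ by $X=(\vr,\vt,\vu)$, $r_k$, $\beta_k$.

Borel properties are preserved by this change of space. This applies to \eqref{eq:d1}, \eqref{eq:a2} and the formula for $\Lambda_{n,L}$, in which $\vf_n$ now stands for the left-hand side of \eqref{eq:a1}. Since $\Lambda_{n,L}$ converges,
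\begin{equation}\label{eq:path}
\sup_n\Lambda_{n,L}<\infty\quad\text{for all $L$, almost surely.}
\end{equation}

The $\beta_k$ are independent Brownian motions, and $\beta_{n,k}\to\beta_k$ locally uniformly. The increments of $(\beta_{n,k})_k$ after time $t$ are independent of $(X_n,(\beta_{n,k})_k)$ restricted to $(0,t)$, and this persists in the limit. Hence $W=\sum_k\beta_ke_k$ is a cylindrical Wiener process for the usual augmentation of the filtration generated by $(X,W)$.

A time shift by $\ell$ amounts to replacing $\tau$ by $\tau+\ell$. This changes the law by at most $\ell/n$ in total variation. Therefore \emph{the law of $(X,(r_k)_k,W)$ is shift invariant}. By \eqref{eq:path}, $(X,W)$ lies in the path space of Definition~\ref{def:sol}. The Borel sets of that space are generated by pairings with test functions, so the invariance holds there too. It remains to show that $(X,W)$ is a solution.

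\section{Asymptotic limit}\label{sec:lim}

In Sections \ref{sec:ut} and \ref{sec:flux} we fix a sample point at which the above convergences and \eqref{eq:path} hold. We may pass to subsequences depending on this point, because the limits in our assertions are already fixed. On $I\times Q$, interpolation gives the bounds
\begin{equation}\label{eq:spaces}
\begin{gathered}
\vr_n\in L^\infty_tL^{5/3}_x,\quad\vr_n\vu_n\in L_t^\infty L_x^{5/4},\quad\vr_ns_n\in L_t^\infty L_x^{4/3},\quad\vu_n,\vt_n\in L^2_tW_x^{1,2},\\
\vt_n\in L^\infty_tL^4_x\cap L^{14/3}_{t,x},\quad p_n,\vr_ne_n\in L_{t,x}^{26/25},\quad\sigma_n,\ \vq_n/\vt_n\in L^1_{t,x},
\end{gathered}
\end{equation}
uniformly in $n$.

\subsection{Velocity and temperature}\label{sec:ut}

\begin{Lemma}\label{lem:ut}
We have $\vr_n\vu_n\to\vr\vu$ in $L_t^2W_x^{-1,2}$, $\sqrt{\vr_n}(\vu_n-\vu)\to0$ in $L^2_{t,x}$, and $\vt_n\to\vt$ in $L^4_{t,x}$.
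\end{Lemma}

\begin{proof}
Let $v_n$ be one of $b(\vr_n)$ with $b$ as in \eqref{eq:d1}, $\vr_n\vu_n$ or $\vr_ns_n$, and let $0\le\varphi\in C_c^\infty(Q)$. Then $\int_Qv_n\varphi$ is precompact in $L^1(I)$. In the first two cases its derivative is bounded in $W^{-9/10,2}(I)$. In the third, \eqref{eq:a2} shows that it is the sum of a monotone function, a function bounded in $W^{1,1}(I)$ and a function tending to zero in $L^2(I)$, so Helly's theorem applies. Thus, along a subsequence, $v_n(t)$ converges weakly in $L^{5/4}(Q)$ for a.a. $t$. As this space embeds compactly in $W^{-1,2}(Q)$, the sequence $v_n$ converges strongly in $L_t^2W_x^{-1,2}$.

Since $\vu_n\rightharpoonup\vu$ in $L^2_tW^{1,2}_0$, the strong convergence of $\vr_n$ identifies the limit of $\vr_n\vu_n$ as $\vr\vu$. Consequently
\[
\iint\vr_n|\vu_n-\vu|^2=\iint\vr_n\vu_n\cdot(\vu_n-2\vu)+\iint\vr_n|\vu|^2\to0 .
\]

For the temperature we argue at fixed times, in the spirit of \cite{RS}. Using countably many $b$, we may assume that for a.a. $t$ the sequence $\vr_n(t)$ generates a Young measure $\pi_x$ and $\vr_ns_n(t)$ has a weak limit $\overline{\vr s}$. Every accumulation point $\theta$ of $\vt_n(t)$ in $L^2(Q)$ then satisfies
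\[
\int_{[0,\infty)}(\vr s)(z,\theta(x))\,\dd\pi_x(z)=\overline{\vr s}(x)\quad\text{for a.a. }x .
\]
The left-hand side is strictly increasing in $\theta(x)$ by \eqref{eq:mono}, so there is at most one such point. By \eqref{eq:D} and Rellich's theorem, for every $A>0$ and a.a. $t$,
\[
\|\vt_n(t)-\vt_m(t)\|_2\,1_{\{D_n(t)+D_m(t)\le A\}}\to0\quad\text{as }n,m\to\infty .
\]
The set $\{D_n+D_m>A\}$ has measure $O(1/A)$, and $\vt_n$ is bounded in $L^\infty_tL^2_x$. So $\vt_n$ is a Cauchy sequence in $L^2_{t,x}$, and by \eqref{eq:spaces} also in $L^4_{t,x}$.
\end{proof}

\subsection{The effective viscous flux}\label{sec:flux}
Extend $\vr_n$, $r_k$, $\vu_n$, $\vu$ by zero outside $Q$. By \eqref{eq:d1},
\[
\partial_tT_k(\vr_n)+\Div(T_k(\vr_n)\vu_n)=g_{n,k}:=k1_{\{\vr_n\ge k\}}\Div\vu_n\quad\text{on }I\times\R^3 .
\]
The product $T_k(\vr_n)(\vu_n-\vu)$ tends to zero in $L^2_{t,x}$ by Lemma~\ref{lem:ut}, and hence in $L^2_tL^5_x$ by interpolation. It follows that $g_{n,k}$ has a weak limit $g_k$ in $L^2_{t,x}$, and
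\begin{equation}\label{eq:r}
\partial_tr_k+\Div(r_k\vu)=g_k .
\end{equation}

\begin{Lemma}\label{lem:flux}
Let $w_{n,k}=T_k(\vr_n)-r_k$. There is a deterministic $c>0$, independent of $k$, such that
\[
\liminf_{n\to\infty}\int_I\int_Q\Big(w_{n,k}\Div\vu_n-c\,\frac{|w_{n,k}|^{8/3}}{1+\vt}\Big)\ge0 .
\]
\end{Lemma}

\begin{proof}
We drop the index $k$. As in the previous proof, we may assume that $w_n(t)\to0$ weakly-$*$ in $L^\infty(Q)$ for a.a. $t$. Let $\Delta^{-1}$ be the Newtonian potential, $\cR=\nabla^2\Delta^{-1}$ and $\bphi_n=\nabla\Delta^{-1}w_n$. Then $\bphi_n$ is bounded in $L_t^\infty W^{1,q}(Q)$ for all $q<\infty$, and tends to zero in $L_t^2L^\infty(Q)$. Moreover,
\[
\partial_t\bphi_n=-\cR[w_n\vu]-\cR[T(\vr_n)(\vu_n-\vu)]+\nabla\Delta^{-1}(g_n-g).
\]

We need a version of Tartar's commutation lemma \cite{Ta}:
\begin{equation}\label{eq:commut}
v\,\cR_{ij}w_n-\cR_{ij}[vw_n]\to0\ \text{ in }L^2(I;L^5(Q))\qquad\text{for every }v\in L^2(I;L^6(Q)).
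\end{equation}
For smooth $v$ the commutator has a kernel of size $O(|x-y|^{-2})$, so it tends to zero boundedly almost everywhere. The general case follows by density, since by the Calder\'on--Zygmund theorem its norm is at most $C_k\|v\|_{L^2_tL^6_x}$.

Let $\zeta\in C_c^\infty(I\times Q)$. By \eqref{eq:spaces} and mollification we may test \eqref{eq:a1} with $\zeta\bphi_n$. This function is bounded in $W^{1,2}(\R^4)$ and tends to zero in $L^2(\R^4)$. So the contribution of the noise is at most
\[
\|\vf_n\|_*\,\|\zeta\bphi_n\|_{W^{9/10,2}(\R^4)}\to0 .
\]
The terms containing a derivative of $\zeta$ tend to zero, because the momentum and its flux are bounded in $L^2_tL^1_x$. The remaining inertial terms are the integral of $\zeta\vr_n\vu_n$ against
\begin{align*}
\partial_t\bphi_n+(\cR w_n)\vu_n={}&\big((\cR w_n)\vu-\cR[w_n\vu]\big)-\cR[T(\vr_n)(\vu_n-\vu)]\\
&+\nabla\Delta^{-1}(g_n-g)+(\cR w_n)(\vu_n-\vu).
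\end{align*}
The first two terms tend to zero in $L^2_tL^5_x$, while $\vr_n\vu_n$ is bounded in $L_t^\infty L_x^{5/4}$. The third tends to zero weakly in $L^2_tW_x^{1,2}$, while $\vr_n\vu_n$ converges strongly in $L^2_tW_x^{-1,2}$. The fourth contributes at most
\[
C\|\sqrt{\vr_n}(\vu_n-\vu)\|_{L^2_{t,x}}\|\sqrt{\vr_n}\|_{L_t^\infty L_x^{10/3}}\|\vu_n\|_{L^2_tL^6_x}\|\cR w_n\|_{L_t^\infty L_x^{30}}\to0 .
\]
We are left with $\iint\zeta(p_nw_n-\bS_n:\cR w_n)\to0$. By Lemma~\ref{lem:ut} we may replace $\vt_n$ by $\vt$ in $\bS_n$. We apply \eqref{eq:commut} with $v=\zeta\mu(\vt)$ and use $\sum_{i,j}\cR_{ij}\partial_iu_n^j=\Div\vu_n$. With $\tilde\mu=\frac43\mu+\eta$ this gives
\[
\big(p_n-\tilde\mu(\vt)\Div\vu_n\big)w_n\rightharpoonup0
\]
in distributions, and hence weakly in $L^{26/25}_{t,x}$. Since $p(r,\vt_n)$ converges in $L^1_{t,x}$, also $p(r,\vt_n)w_n\rightharpoonup0$ in $L^1_{t,x}$. Testing the difference with the bounded function $1/\tilde\mu(\vt)$ we obtain
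\[
\iint w_n\Div\vu_n=\iint\frac{\big(p(\vr_n,\vt_n)-p(r,\vt_n)\big)w_n}{\tilde\mu(\vt)}+o(1).
\]
As $w_n=T(\vr_n)-T(r)$ and $\partial_\vr p\gtrsim\vr^{2/3}$, the numerator is at least $c|w_n|^{8/3}$.
\end{proof}

\subsection{Strong convergence of the density}
We now work on $\cO=\Omega\times I\times Q$. By Lemma~\ref{lem:bounds}, $\vt\in L^4(\cO)$, and $\Div\vu_n$, $g_{n,k}$, $T_k(\vr_n)$ are bounded in $L^2(\cO)$ for fixed $k$. Their pathwise weak limits are therefore also their weak limits in $L^2(\cO)$. Since $\vr_n$ is bounded in $L^{5/3}(\cO)$,
\begin{equation}\label{eq:tail}
\|\vr-r_k\|_{L^1(\cO)}\le\sup_n\|\vr_n-T_k(\vr_n)\|_{L^1(\cO)}\lesssim k^{-2/3}.
\end{equation}

\begin{Proposition}\label{prop:rho}
We have $\vr_n\to\vr$ in $L^1(\cO)$.
\end{Proposition}

\begin{proof}
Let $q=32/15>2$ and $\gamma_k=\limsup_n\|w_{n,k}\|_{L^q(\cO)}$. The integrals in Lemma~\ref{lem:flux} are bounded in $L^2(\Omega)$, so that lemma remains true in expectation. By H\"older's inequality and $\vt\in L^4(\cO)$,
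\begin{equation}\label{eq:osc}
\gamma_k^{8/3}\lesssim\limsup_n\int_\cO\frac{|w_{n,k}|^{8/3}}{1+\vt}\lesssim\limsup_n\int_\cO w_{n,k}\Div\vu_n .
\end{equation}
The right-hand side is $\lesssim\gamma_k$, so $\sup_k\gamma_k<\infty$. We claim that
\begin{equation}\label{eq:zero}
\lim_n\int_\cO T_k(\vr_n)\Div\vu_n=0=\int_\cO T_k(\vr)\Div\vu .
\end{equation}

It suffices to prove this with $f=T_k-T_\ep$ in place of $T_k$, and then let $\ep\to0$. Define $b$ by $b(0)=0$ and $b'(z)=-\int_z^\infty f'(y)y^{-1}\dd y$. Then $b\in C^1$ is constant on $[k,\infty)$, and $zb'-b=f$. By \eqref{eq:d1} and the total variation bound of Section~\ref{sec:stat},
\[
\int_\cO f(\vr_n)\Div\vu_n=\E\int_Qb(\vr_n(0))-\E\int_Qb(\vr_n(L))\to0 .
\]
Next we apply \eqref{eq:DL} to equation \eqref{eq:r} for $r_m$, where $m\ge2k$. By stationarity $\E\int_Qb(r_m)$ is constant in time, so
\[
\int_\cO f(r_m)\Div\vu=\int_\cO b'(r_m)g_m=\lim_n\int_\cO b'(r_m)\,m1_{\{\vr_n\ge m\}}\Div\vu_n .
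\]
Where the last integrand is nonzero we have $w_{n,m}\ge m/2$, and hence $m\lesssim m^{1-q/2}|w_{n,m}|^{q/2}$. By the Cauchy--Schwarz inequality the limit is $O(m^{1-q/2}\gamma_m^{q/2})$. Letting $m\to\infty$ and using \eqref{eq:tail} proves \eqref{eq:zero}.

Now \eqref{eq:osc} becomes
\[
\gamma_k^{8/3}\lesssim\int_\cO\big(T_k(\vr)-r_k\big)\Div\vu .
\]
For $m\ge k$ we have $|T_k(r_m)-T_k(\vr_n)|\le|w_{n,m}|$. Letting $n\to\infty$ and then $m\to\infty$ shows that $T_k(\vr)-r_k$ is bounded in $L^q(\cO)$ uniformly in $k$. By \eqref{eq:tail} it tends to zero in $L^1(\cO)$, and therefore in $L^2(\cO)$. Hence $\gamma_k\to0$, and \eqref{eq:tail} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Along a subsequence, $\vr_n\to\vr$ in $L^1(I\times Q)$ for all $L$, almost surely. By \eqref{eq:spaces} and Lemma~\ref{lem:ut}, almost surely,
\begin{equation}\label{eq:strong}
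(p_n,\vr_ne_n)\to(p,\vr e)\text{ in }L^1_{t,x},\quad\sqrt{\vr_n}\vu_n\to\sqrt\vr\vu\text{ in }L^2_{t,x},\quad\vr_ns_n\to\vr s\text{ in }L^2_tL_x^{6/5},
\end{equation}
and $\bS_n\rightharpoonup\bS$ in $L^1_{t,x}$. In particular \eqref{eq:w1} holds, $\vr\ge0$ and $\int_Q\vr=M_0$. By \eqref{eq:trace} and the inequality $\|v\|_{L^2(\partial Q)}^2\lesssim\|v\|_2\|v\|_{W^{1,2}}$, we also have
\begin{equation}\label{eq:bdry}
\hat\vt_n\to\vt|_{\partial Q}\quad\text{in }L^2(I\times\Sigma).
\end{equation}

\emph{Positivity of the temperature.} We test \eqref{eq:a2} with functions of time alone and use $h_n(y,\theta)\ge\underline d\,\Theta_n-\overline d\,\theta$. In the limit,
\[
\frac{\dd\cS}{\dd t}\ge\underline d\int_{\partial Q}\Theta_0-\overline d\int_{\partial Q}\vt
\]
in distributions. So $\cS$ has a representative of locally bounded variation whose pointwise derivative satisfies this inequality almost everywhere. That derivative vanishes at almost every point of $\{\cS=0\}$. If $\vt(t)\equiv0$, then $\cS(t)=0$ by \eqref{eq:growth}, while the right-hand side is positive. Hence $\vt(t)\not\equiv0$ for a.a. $t$.

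The bound on $\sigma_n$ shows that $\nabla\log(\vt+\ep)$ is bounded in $L^2_{t,x}$ uniformly in $\ep>0$. By monotone convergence and Poincar\'e's inequality, $\log\vt(t)\in W^{1,2}(Q)$ for a.a. $t$. Thus both $\vt$ and its trace are positive almost everywhere.

\emph{The boundary terms.} It follows from \eqref{eq:bdry} that $h_n(y,\hat\vt_n)\to h(y,\vt)$ and $\hat\vt_nh_n(y,\hat\vt_n)\to\vt h(y,\vt)$ in measure on $I\times\Sigma$. Both sequences are dominated by $C(1+\hat\vt_n)(1+\Theta_0+\hat\vt_n)$. This majorant is uniformly integrable, by \eqref{eq:bdry}, the bound on $\hat\vt_n$ in $L^2(I;L^6(\Sigma))$ and $\Theta_0\in L^{6/5}$. So both converge in $L^1(I\times\Sigma)$.

\emph{The entropy inequality.} Write $\sigma=|\mathbb A(\vt)\nabla(\vu,\vt)|^2$, with $\mathbb A$ continuous on $(0,\infty)$. The sequence $\mathbb A(\vt_n)\nabla(\vu_n,\vt_n)$ is bounded in $L^2_{t,x}$. Since $\vt>0$, Egorov's theorem identifies its weak limit as $\mathbb A(\vt)\nabla(\vu,\vt)$. Hence $\iint\sigma\varphi\le\liminf\iint\sigma_n\varphi$ for $\varphi\ge0$. In the same way $\sqrt{\kappa(\vt_n)}\nabla\log\vt_n\rightharpoonup\sqrt{\kappa(\vt)}\nabla\log\vt$ in $L^2_{t,x}$. As $\sqrt{\kappa(\vt_n)}$ converges strongly in $L^2_{t,x}$, we get $\vq_n/\vt_n\rightharpoonup\vq/\vt$ in $L^1_{t,x}$. Since $R_n\to0$, inequality \eqref{eq:a2} yields \eqref{eq:w2}.

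\emph{The stochastic integrals.} On the original probability space, test \eqref{eq:a1} with $\psi(t)\bphi(x)$, or \eqref{eq:a3} with $\psi$, where $\psi\in C_c^\infty(I)$. Either identity has the form
\[
A_n=\sum_k\int_I\Gamma_{n,k}\,\dd\beta_{n,k}+\epsilon_n,\qquad\E|\epsilon_n|\to0 .
\]
Here $\Gamma_{n,k}$ is $\psi\int_Q\vr_n\vF_k(x,X_n)\cdot\bphi$ or $\psi G_k(X_n)$ for $k\le n$, and zero otherwise. The error $\epsilon_n$ comes from $N_n$, and $A_n$, which collects the other terms, is a Borel function of $X_n$. Let $A$ and $\Gamma$ be the corresponding expressions in \eqref{eq:w3} or \eqref{eq:w4}.

On the new space, $X_n\to X$ in measure on $\{\vr>0\}$. So \eqref{eq:F}, \eqref{eq:strong} and the convergence of the boundary terms show that $A_n\to A$ and $\Gamma_{n,k}\to\Gamma_k$ in $L^1(I)$, almost surely. By \eqref{eq:ED},
\[
|\Gamma_{n,k}|^{14/5}\lesssim f_k^{14/5}\Big(1+\int_Q\vr_n|\vu_n|^2\Big)^{7/5}\lesssim f_k^{14/5}E_nD_n .
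\]
Hence $\Gamma_n\to\Gamma$ in the norm $\|\cdot\|$ of $L^2(\Omega\times I;\ell^2)$.

Divide $I$ into $m$ equal intervals. Let $\Pi_m$ discard the components with $k>m$ and replace the others, on each interval, by their mean over the preceding one (by zero on the first). These operators are contractions of $L^2(I;\ell^2)$ and converge strongly to the identity. By \eqref{eq:comp},
\[
\E\Big|A_n-\sum_k\int_I(\Pi_m\Gamma_n)_k\,\dd\beta_{n,k}\Big|\le\|\Gamma_n-\Pi_m\Gamma_n\|+o(1).
\]
The integrals here are finite sums. So the inequality involves only the law of $(X_n,(\beta_{n,k})_k)$, and it holds on the new space too. We let $n\to\infty$ by Fatou's lemma and then $m\to\infty$ by It\^o's isometry. This gives $A=\sum_k\int_I\Gamma_k\,\dd\beta_k$ almost surely. Taking a countable dense family of test functions proves \eqref{eq:w3} and \eqref{eq:w4}.

Thus $(X,W)$ is a martingale solution, and it is stationary by Section~\ref{sec:stat}. \qed

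\appendix
\section{On the integrability of the boundary temperature}

\begin{Proposition}
There are an admissible function $P$ and a function $\Theta_0\in L^1(\partial Q)$ with $\inf\Theta_0>0$ for which \eqref{eq:nsf}--\eqref{eq:bc} has no stationary martingale solution.
\end{Proposition}

\begin{proof}
Assume $0\in\partial Q$, and take
\[
\Theta_0(x)=\frac1{|x|^2(1+|\log|x||)^2},\qquad P(Z)=Z^{5/3}+\frac23\int_1^\infty\frac{Zy^{-5/3}}{1+Zy}\,\dd y .
\]
Then $\frac53P-ZP'=\frac23Z/(1+Z)$, so $P$ is admissible and $S(Z)=\log(1+1/Z)\le1/Z$.

Suppose that a solution exists, and fix a path on $I=(1,2)$. Definition~\ref{def:sol} requires $\sigma$ and $\vt^4$ to be integrable on $I\times Q$. Hence $v=1+\vt^{3/2}\in L^2(I;W^{1,2}(Q))$. Moreover $\vr s\lesssim v^2$ and $|\vq|/\vt\lesssim v\sqrt\sigma$.

Let $B_r$ be the ball of radius $r\le1$ about $0$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_1$ and supported in $B_2$. Put
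\[
\varphi=\chi(x/r)^4,\qquad y(t)=\int_Q\vr s\varphi,\qquad m(r)=\int_{\partial Q\cap B_r}\Theta_0 .
\]
H\"older's inequality and the trace theorem give
\[
y\lesssim r^2\|v\|_6^2,\qquad\int_Q\vr s|\vu||\nabla\varphi|\lesssim\frac{y^{3/4}}r\|v\|_6^{1/2}\|\vu\|_6,\qquad\int_{\partial Q}\vt\varphi\lesssim r\|v\|_{W^{1,2}} .
\]
So \eqref{eq:w2} implies, in distributions,
\[
y'\ge\underline d\,m(r)-Cr\|v\|_{W^{1,2}}-\frac Cry^{3/4}\|v\|_6^{1/2}\|\vu\|_6-\frac Cr\int_{Q\cap B_{2r}}v\sqrt\sigma .
\]
We multiply by $\exp(-y/r^2)$ and integrate over $I$, which is justified by mollification in time. The left-hand side contributes at most $r^2$. Also $y^{3/4}\exp(-y/r^2)\le r^{3/2}$, and $\int_I\exp(-y/r^2)\ge\int_I\exp(-C\|v\|_6^2)>0$. Therefore, uniformly in $r$,
\[
m(r)\lesssim r^{1/2}+\frac1r\int_I\int_{Q\cap B_{2r}}v\sqrt\sigma .
\]
Summing over $r=2^{-j}$ and using Hardy's inequality, we get
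\[
\sum_{j\ge1}m(2^{-j})\lesssim1+\int_I\int_Q\frac v{|x|}\sqrt\sigma<\infty .
\]
This contradicts $m(2^{-j})\gtrsim1/j$.
\end{proof}

\end{document}
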